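\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\slem}{\operatorname{sl}}
\newcommand{\fp}{\operatorname{fp}\!}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jy}{\langle y\rangle}

\title{Self-similar blow-up in the slightly supercritical generalized Korteweg--de Vries equation:
Point spectrum, exponentially small shifts and the cubic normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-similar blow-up solutions of the generalized Korteweg--de Vries equation that
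bifurcate from the traveling wave at the exponent $p=5$, with blow-up rate $G<0$. For any $N\ge2$ and
$p$ close enough to $5$, we rigorously determine all eigenvalues of the linearization on the whole
line in the half-plane $\re\lambda\ge(N+1)G$. They are real and simple. Besides the symmetry
eigenvalues $-3G$ and $-G$, there is one eigenvalue $\frac{p+3}{p-1}G+(\frac52+o(1))G^3$, and there is
a ladder near $(n+\frac2{p-1})G$, $n=0,\dots,N$. The rungs are displaced by exponentially small amounts,
which we compute together with their prefactors. In particular, the profile is mode stable and its gap
is known sharply. We also extend the formal normal form of the bifurcation from quadratic to cubic
order, with all coefficients in closed form.
\end{abstract}

\section{Introduction}

We consider the generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
u_t+u_{xxx}+(|u|^{p-1}u)_x=0 .
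\end{equation}
It conserves the mass $\int u$, the momentum $\int u^2$ and the energy
$\int(\frac12u_x^2-\frac1{p+1}|u|^{p+1})$. It has the traveling wave (TW) solution $Q_p(x-t)$, where
\[
Q_p(\xi)=\Big(\frac{p+1}2\Big)^{\alpha/2}\sech^\alpha(\xi/\alpha),\qquad \alpha=\frac2{p-1}.
\]
For $p>5$ this wave is unstable, and simulations show that it can evolve into a self-similar
singularity \cite{BDKM,DM}.

Koch \cite{Koch} constructed a branch of self-similar profiles that leaves the TW at $p=5$, and Amodio et
al.\ \cite{Amodio} described its spatial asymptotics. Lan \cite{Lan} used these profiles to obtain an
open set of solutions that blow up at the self-similar rate. His theorem traps the rescaled solution near
the TW, but it does not identify the eigenvalues of the profile.

The closest earlier work is that of Chapman, Kavousanakis, Charalampidis, Kevrekidis and Kevrekidis
\cite{Chapman}, who studied the linearization on a finite interval, numerically and by the WKB method.
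In terms of the blow-up rate $G<0$, they found the symmetry eigenvalues $-3G$ and $-G$, an eigenvalue
near $G/2$ associated with a constant outer solution, and branches controlled by the artificial
boundary. They also observed an eigenvalue near $2G$ that their asymptotic formula misses. In addition,
they derived a quadratic normal form for $G$, with numerically evaluated coefficients. At $p=5$ the
quadratic law is due to Martel, Merle and Rapha\"el \cite{MMR}, and Combet and Martel \cite{CM} gave a
recursive construction of its higher-order terms.

Here we improve both results of \cite{Chapman}. First, we solve the eigenvalue problem on the whole
line, with proof, for all imaginary parts and to any fixed depth in units of $|G|$ (Theorem~\ref{main}).
With $\mu=\lambda/|G|$, the eigenvalues converge as $p\downarrow5$ to the zeros of
\[
\frac{(\mu-3)(\mu-1)(\mu+2)}{\Gamma(\mu+\frac12)} .
\]
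The eigenvalue near $G/2$ is therefore the first rung of a ladder. The one near $2G$ comes from the core
of the profile and is fixed by the energy balance. We obtain the leading corrections to all of them.

Second, we derive for $G\le0$ the normal form
\begin{equation}\label{NF}
\frac{dG}{d\tau}=\frac{p+3}{p-1}\,G(G-G_c)+3(\pi-1)\,G(G-G_c)^2 ,
\end{equation}
up to terms of degree four in $(G,p-5)$. Here, up to terms of degree three,
\begin{equation}\label{Gc}
G_c=-\hat b-\tfrac32\hat b^2,\qquad
\hat b=\frac{2(p-5)(p-1)^2}{(p+3)(p-3)^2}\,\frac{\int Q_p^2}{(\int Q_p)^2}.
\end{equation}
Like the normal form of \cite{Chapman}, Eq.~\eqref{NF} is the solvability condition of a formal
expansion. We do not prove that solutions of \eqref{gkdv} obey it, and Theorem~\ref{main} does not use it.

The proof builds on the Evans function of Pego and Weinstein \cite{PW92,PW94}. For the slightly
supercritical nonlinear Schr\"odinger (NLS) equation, Li \cite{Li} analyzed the corresponding eigenvalue
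problem with a related Jost function argument, which goes back to Perelman \cite{Perelman}. In contrast
to gKdV, he finds no ladder of eigenvalues near the origin.

Section~\ref{setup} formulates the problem. Section~\ref{results} treats in turn the TW, the outer
regions, the self-similar spectrum and the normal form. Section~\ref{concl} lists open questions.

\section{Mathematical Setup}\label{setup}

In the co-exploding frame of \cite{Chapman}, positive solutions of \eqref{gkdv} satisfy
\begin{equation}\label{ren}
w_\tau=-w'''-(w^p)'+G(\alpha w+\xi w')+w',
\end{equation}
where a prime denotes $\partial_\xi$. We write
\[
b=-G,\qquad \beta=\alpha+2,\qquad y=b^{-2/3}(b\xi-1),\qquad
\Theta(\xi)=\frac2{3b}\big(1-(1-b\xi)^{3/2}\big),
\]
and $\jy=1+|y|$. At $p=5$ we use
\[
Q=3^{1/4}\sech^{1/2}(2\xi),\qquad m=\int Q=\frac{3^{1/4}\Gamma(1/4)^2}{2\sqrt{2\pi}},\qquad
\cH=-\partial_\xi^2+1-5Q^4,\qquad \Lambda Q=\tfrac12Q+\xi Q'.
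\]
Then $\cH Q'=0$, $\cH\Lambda Q=-2Q$, $\int Q\Lambda Q=0$ and $\int\Lambda Q=-m/2$.

We take the following facts from Koch \cite{Koch}, with the estimates as recorded in
\cite[Proposition 2.1 and the remarks after it]{Lan}. For small $b>0$ and
$p=5+\Gamma(1/4)^4b/(4\pi^2)+O(b^2)$, Eq.~\eqref{ren} has a smooth positive steady state $w$ with
$\int wQ_p'=0$. It is smooth in $b$ and tends uniformly to $Q$ as $b\to0$. For every $j\ge0$,
\begin{equation}\label{koch}
|w^{(j)}(\xi)|\le C_j\begin{cases}
e^{\xi/2}+b^{1+j}(1-b\xi)^{-\alpha-j},&\xi\le0,\\
e^{-\Theta(\xi)/2},&0\le\xi\le1/b,\\
e^{-1/(3b)}\jy^{-\alpha-j},&\xi\ge1/b.
\end{cases}
\end{equation}
Passing to the pinning condition $w'(0)=0$ of \cite{Chapman} multiplies $G$ by $1+O(b^2)$ and preserves
the ratios $\lambda/G$. It does not affect our formulas.

With $q=pw^{p-1}$, the eigenvalue problem is
\begin{equation}\label{evp}
\lambda v=-v'''-(qv)'+G(\alpha v+\xi v')+v' .
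\end{equation}
We say that $v$ has \emph{order} $M$ if $v^{(j)}=O(\xi^{M-j})$ as $\xi\to+\infty$ for every $j$, and that
$v$ is \emph{regular} if it has some order. We call $v$ \emph{tempered} if $v,v',v''$ grow at most
polynomially as $\xi\to-\infty$. An \emph{eigenvalue} is a $\lambda\in\mathbb C$ for which \eqref{evp}
has a nonzero solution that is regular and tempered. No decay is required. Regularity removes the
oscillatory tails $\exp(\pm\frac23iy^{3/2})$, which in the original frame develop infinite frequency
away from the blow-up point.

It is convenient to integrate once. Put
\[
U=-1+b\xi+q,\qquad \zeta=\lambda-b(1-\alpha),\qquad \kappa=\zeta/b .
\]
Then \eqref{evp} reads $v'''+(Uv)'+\zeta v=0$. For $\zeta\ne0$ it is equivalent, through $v=f'$ and
$f=-(v''+Uv)/\zeta$, to
\begin{equation}\label{E}
\cA_\zeta f:=f'''+Uf'+\zeta f=0 .
\end{equation}
Let $W=w''+w^p$, so that the profile equation is $W'=(1-b\xi)w'-b\alpha w$. Differentiating twice and
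using $p\alpha=\beta$, we find
\begin{equation}\label{sym}
\cA_{b\alpha}w=0,\qquad \cA_{b\beta}W=0 .
\end{equation}
These are the symmetry modes, with $\lambda=-G$ and $\lambda=-3G$.

Two identities will be used repeatedly. If $\cA_\zeta f=0$ and $\cA_{\zeta_1}g=0$, then
\begin{equation}\label{green}
\{g,f\}:=g'f''-g''f'+\zeta gf\qquad\text{satisfies}\qquad \{g,f\}'=(\zeta+\zeta_1)gf'.
\end{equation}
If $\cA_\zeta f=r$ and $\phi$ is real, multiplication by $2\phi\bar f$ gives Kato's identity \cite{Kato}
\begin{equation}\label{kato}
\int 3\phi'|f'|^2+\big(2\phi\re\zeta-\phi'''-(U\phi)'\big)|f|^2=2\re\int\phi\bar fr+\text{boundary terms}.
\end{equation}
We set $\rho=(1+|\zeta|)^{1/3}$ and use boldface for Cauchy data, $\mathbf f=(f,f'/\rho,f''/\rho^2)$.
The boundary terms in \eqref{kato} are bounded by
$C(|\phi|(1+|U|)+|\phi'|+|\phi''|)\rho^2|\mathbf f|^2$.

All limits are taken as $b\to0$, and $O(b^\infty)$ means $O(b^n)$ for every $n$. For functions, such
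error terms refer to the Cauchy data. Inner and outer regions will be matched at $\xi=\pm X$, where
\[
X=b^{-1/4},\qquad\text{so that}\quad bX^2\to0\quad\text{and}\quad e^{-cX}=O(b^\infty)\ \text{ for }c>0 .
\]

\section{Theoretical Results}\label{results}

Our main result is the following. An eigenvalue is called simple if it is a simple zero of the Evans
function \eqref{evans} below.

\begin{theorem}\label{main}
For every integer $N\ge2$ there is $p_N>5$ such that, for $5<p<p_N$, Eq.~\eqref{evp} has exactly $N+4$
eigenvalues in the half-plane $\re\lambda\ge(N+1)G$. All are real and simple. They are $-3G$, $-G$ and,
as $p\downarrow5$,
\begin{align}
\lambda_*&=\frac{p+3}{p-1}\,G+\Big(\frac52+o(1)\Big)G^3,\label{lstar}\\
\lambda_n&=\Big(n+\frac2{p-1}\Big)G
-\frac{128+o(1)}{\Gamma(1/4)^2\,n!\,(2n+3)(2n+7)}\,\frac{e^{-2/(3|G|)}}{|G|^{n+3/2}},
\qquad n=0,\dots,N.\label{ladder}
\end{align}
In particular, every eigenvalue other than $-3G$ and $-G$ satisfies
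$\re\lambda\le\lambda_0<2G/(p-1)$.
\end{theorem}

The proof occupies Sections \ref{TW}--\ref{spec}.

\subsection{The TW case and the inner region}\label{TW}

Let $\re\zeta\ge-1/20$. If $\nu=-a+ik$ with $\frac1{10}\le a\le\frac78$, then
$\re(\nu-\nu^3)\le-a(1-a^2)<-1/20$. Hence $\nu^3-\nu+\zeta=0$ has one root $-\gamma(\zeta)$ with
$\re\gamma>7/8$, and two roots with real part above $-1/10$. We have $\gamma(0)=1$.

Let $U_0=-1+5Q^4$. For $b>0$ let $U_b=U$ on $[-3X,3X]$ and $U_b=-1$ elsewhere. By \eqref{koch},
$\|U_b-U_0\|_{L^1}\to0$. With $U_b$ in place of $U$, define the Jost solutions and the inner Evans
function by
\[
\cA_{\pm\zeta}\,j_\pm=0,\qquad j_\pm\sim12^{1/4}e^{\mp\gamma\xi}\quad(\xi\to\pm\infty),\qquad
D_b(\zeta)=\{j_-,j_+\}.
\]
For $b=\zeta=0$ we have $j_\pm=Q$.

The system for $\mathbf f$ is a constant-coefficient system plus a term $O(|U_b+1|/\rho)$. For large
$\zeta$ the eigenvectors $(1,\nu/\rho,\nu^2/\rho^2)$ of the constant part are uniformly independent.
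The usual Volterra iteration (see \cite{PW92}) is therefore uniform in $\zeta$. It shows that
$e^{\pm\gamma\xi}\mathbf j_\pm$ are uniformly bounded, that $j_\pm$ are analytic in $\zeta$ and converge
as $b\to0$, and that
\begin{equation}\label{conv}
\sup_\zeta\rho^{-3}|D_b-D_0|\to0,\qquad
\frac{D_0(\zeta)}{\gamma(3\gamma^2-1)}\to\sqrt{12}\quad\text{as }|\zeta|\to\infty .
\end{equation}

The next lemma is essentially contained in \cite{PW92,PW94,Martel}. We give a proof because we need the
constants.

\begin{lemma}\label{L1}
$D_0(\zeta)=\frac{m^2}{32}\zeta^3+O(\zeta^4)$, and $D_0$ has no other zero in $\re\zeta\ge0$.
\end{lemma}

\begin{proof}
At $b=0$ write $j_+=Q+\zeta f_1+\zeta^2f_2+\cdots$. The coefficients decay at $+\infty$, and
$\cH f_1'=Q$, $\cH f_2'=f_1$. Thus $f_1'=-\frac12\Lambda Q+cQ'$, so $\int Qf_1'=0$. It follows that
$f_1\perp Q'$, so $f_2'$ is bounded. Hence
\begin{equation}\label{const}
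\int f_1'=\frac m4,\qquad \int Qf_2'=\int f_1'f_1=-\frac{m^2}{32}.
\end{equation}
As $\xi\to-\infty$, $e^{\gamma\xi}(j_+,j_+',j_+'')\to c(\zeta)(1,-\gamma,\gamma^2)$, locally uniformly in
$\zeta$, and $D_0=12^{1/4}\gamma(3\gamma^2-1)c(\zeta)$. Using \eqref{green} with $g=Q$, we obtain
\[
\frac{\gamma(1+\gamma)}{3\gamma^2-1}D_0(\zeta)
=-\zeta\lim_{\xi\to-\infty}e^{(\gamma-1)\xi}\int_\xi^\infty Qj_+' .
\]
The first two Taylor coefficients of the integral vanish exponentially in this limit, so \eqref{const}
gives the expansion.

Now suppose that $D_0(\zeta)=0$ with $\zeta\ne0$. At $-\infty$, $f=j_+$ is then asymptotically a
combination of the modes belonging to the other two roots.

If $\re\zeta>0$, these modes decay. From $\zeta v=(\cH v)'$, with $v=f'$, we get $v\perp Q$ and
$\langle\cH v,v\rangle=0$. Since $\cH\ge0$ on $Q^\perp$ \cite{Weinstein}, $\cH v$ is a multiple of $Q$.
Then $v$ is a multiple of $Q'$, so $\zeta v=0$, a contradiction.

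If $\zeta=i(k+k^3)$ with real $k\ne0$, then $f=ce^{ik\xi}$ plus a decaying term at $-\infty$. The bracket
$\{\bar f,f\}$ is constant. It vanishes at $+\infty$ and equals $i|c|^2(k+3k^3)$ at $-\infty$, so $c=0$.
We can now use \eqref{kato} on $\mathbb R$ with Martel's weight $\phi=-Q'/Q=\tanh2\xi$. With
$s=\sech^22\xi$ it gives
\[
0=\int6s|f'|^2+(30s-42s^2)|f|^2=6\int s\,|f'+\phi f|^2 .
\]
Thus $f$ is a multiple of $Q$, which again forces $\zeta=0$.
\end{proof}

We also need the exponential dichotomy on $[0,\infty)$. Every solution of the truncated equation splits
as $f=cj_++h$, with $|\mathbf h|\le C|\mathbf f|$ pointwise, and
\begin{equation}\label{dich}
|\mathbf j_+(\xi)|\le Ce^{-7\xi/8},\qquad
|\mathbf h(\xi)|\le Ce^{(\xi'-\xi)/8}|\mathbf h(\xi')|\quad(0\le\xi\le\xi').
\end{equation}
This holds for the constant system and persists under perturbations that are small in $L^1$
\cite{Coppel}. Our perturbation is small on $[0,\infty)$ for large $\zeta$. For bounded $\zeta$ it is
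small outside a fixed interval, on which the propagator is bounded. So $C$ is independent of $b$ and
$\zeta$.

\begin{lemma}\label{L2}
If $|\mathbf f(\xi_1)|\le e^{-X/5}|\mathbf f(X)|$ for some $\xi_1\in[2X,2X+1]$, then
$\mathbf f(0)=c(\mathbf j_+(0)+O(b^\infty))$, uniformly in $\zeta$. The reflected statement holds for
$j_-$.
\end{lemma}

\begin{proof}
By \eqref{dich}, $|\mathbf h(X)|\le Ce^{X/8-X/5}|\mathbf f(X)|$. Hence
$|\mathbf h(X)|\le|c\,\mathbf j_+(X)|$, and $|\mathbf h(0)|\le C|c|e^{-3X/4}$.
\end{proof}

\subsection{The outer regions}\label{outer}

In the variable $y$, Eq.~\eqref{E} becomes
\begin{equation}\label{Ey}
f_{yyy}+yf_y+\kappa f=-\tilde qf_y,\qquad \tilde q=b^{-2/3}q .
\end{equation}
As $y\to-\infty$ we have $\tilde q=O(y^{-2})$. By Levinson's theorem \cite{Eastham}, there is a basis of
solutions that behave like $|y|^{-\kappa}$ and $|y|^{\kappa/2-3/4}\exp(\pm\frac23|y|^{3/2})$. Let $A$ be
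the rapidly decaying solution of $\cA_{-\zeta}A=0$. It is unique up to a factor and can be chosen
analytic in $\zeta$. The functional $\{A,\cdot\}$ vanishes on the two-dimensional space of tempered
solutions of \eqref{E}. For $\zeta\neq0$ it is nonzero, and therefore
\begin{equation}\label{temp}
f\text{ is tempered}\iff\{A,f\}=0 .
\end{equation}

\subsubsection{The regular solution for bounded $\kappa$}

In this subsection $\kappa$ ranges over a fixed compact set. Equation \eqref{Ey} with $\tilde q=0$ is
solved by
\[
\Psi_\kappa(y)=\frac1{\Gamma(\kappa)}\int_0^\infty s^{\kappa-1}e^{-s^3/3-ys}\,ds .
\]
Up to normalization, this is a generalized Scorer function of \cite{Koch}. It continues to an entire
function of $\kappa$, with $\partial_y\Psi_\kappa=-\kappa\Psi_{\kappa+1}$ and $\Psi_\kappa\sim y^{-\kappa}$
as $y\to+\infty$.

Deform the path so that it runs from $0$ to $\infty e^{2\pi i/3}$, and from there to $+\infty$. This
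splits $\Psi_\kappa=S_\kappa+R_\kappa/\Gamma(\kappa)$, where $S_\kappa$ and $R_\kappa$ are solutions that
are entire in $\kappa$. Watson's lemma and the saddle point $s=|y|^{1/2}$ give the differentiable
asymptotics
\begin{equation}\label{RS}
S_\kappa\sim e^{i\pi\kappa}|y|^{-\kappa},\qquad
R_\kappa\sim\sqrt\pi\,|y|^{\kappa/2-3/4}E\qquad(y\to-\infty),
\end{equation}
where $E=\exp(\frac23|y|^{3/2})=e^{2/(3b)-\Theta(\xi)}$. The ladder will come from the zeros of
$1/\Gamma(\kappa)$, at which the dominant term disappears.

\emph{Beyond the turning point.} For $y\ge0$, \eqref{koch} gives $|\tilde q|\le C\eta\jy^{-2}$, where
$\eta=b^{-2/3}e^{-4/(3b)}$. The other two free solutions behave like
$y^{\kappa/2-3/4}\exp(\pm\frac23iy^{3/2})$. The variation of constants kernel therefore satisfies
\[
|\partial_y^iT(y,s)|\le C\jy^{i/2}\langle s\rangle^{-1}\big(\langle s\rangle/\jy\big)^{M_0},\qquad
M_0=\max\big(\re\kappa,\tfrac34-\tfrac12\re\kappa\big),
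\]
for $0\le y\le s$ and $i\le2$. Integration from $+\infty$ defines a right inverse $\cT$ of the free
operator, and for $J>M_0$
\begin{equation}\label{T}
|r|\le\jy^{-J}\quad\Longrightarrow\quad|\partial_y^i\cT r|\le C\jy^{-J+i/2},\qquad i\le2 .
\end{equation}

\emph{Between $X$ and the turning point.} Suppose that $f$ solves \eqref{E} and that $d=f-\Psi_\kappa$
has data $O(\eta)$ at $y=0$. The free solutions are of size $1$, $E$ and $1/E$, up to powers of $\jy$. So
the free propagator from $\xi'$ to $\xi\le\xi'$ is bounded by $b^{-C}e^{\Theta(\xi')-\Theta(\xi)}$ on
$[0,1/b]$. Since $q\le Ce^{-2\Theta}$, Duhamel's formula gives
\[
|\mathbf d(\xi)|\le b^{-C}e^{-2\Theta(\xi)}\Big(1+\sup_{[\xi,1/b]}|\mathbf f|\Big).
\]
Now $\Theta(X)=X+o(1)$ and $|\boldsymbol\Psi_\kappa|\le b^{-C}(1+E/|\Gamma(\kappa)|)$. Absorbing the
contribution of $d$ to the supremum, we obtain
\begin{equation}\label{prop}
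|\mathbf d(\xi)|\le e^{-3X/2}\big(1+E(\xi)/|\Gamma(\kappa)|\big),\qquad X\le\xi\le1/b .
\end{equation}

Since $p$ is not an integer, bounds on high derivatives of $q$ require a lower bound on $w$.

\begin{lemma}\label{L3}
For each $j$ and small $b$, $|\partial_y^j\tilde q|\le C_j\eta\jy^{-2-j}$ for $y\ge0$, and
$|q^{(j)}|\le C_je^{-X}\xi^{-2-j}$ for $\xi\ge X$.
\end{lemma}

\begin{proof}
The function $u=\partial_y^jw$ solves the free equation with $\kappa=\alpha+j$ and source
$r_j=-\partial_y^j(\tilde qw_y)$. Let $\|u\|=\sup_{y\ge0}(\jy^\kappa|u|+\jy^{\kappa+1}|u_y|)$. This norm
is finite by \eqref{koch}, and infinite for the oscillatory solutions.

For $j=0$ it follows that $w=c\Psi_\alpha+\cT r_0$, and \eqref{T} gives
$\|w-c\Psi_\alpha\|\le C\eta\|w\|$. Thus $w\asymp c\jy^{-\alpha}$ and $\|w\|\le Cc$.

Suppose now that $|\partial_y^iw|\le Cc\jy^{-\alpha-i}$ for $i\le j$. Then the first claim holds up to
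order $j$, and $|r_j|\le C\eta(c+\|u\|)\jy^{-\kappa-3}$. So $u=c'\Psi_\kappa+\cT r_j$, and letting
$y\to\infty$ shows that $|c'|\le Cc$. By \eqref{T}, $\|u\|\le Cc$, which closes the induction.

Finally, apply \eqref{prop} to $w/c$. Since $\Psi_\alpha\ge b^CE$, we get $|w'|+|w''|\le b^{-C}w$ on
$[X,1/b]$. The profile equation extends this bound to higher derivatives. Hence
$|q^{(j)}|\le b^{-C_j}q$ there, and the second claim follows.
\end{proof}

In particular, $w$ and $W$ are regular. For any $\kappa$, Eq.~\eqref{Ey} can be written
$(y^\kappa f)_y=-y^{\kappa-1}(f_{yyy}+\tilde qf_y)$. Consequently,
\begin{equation}\label{order}
\text{a solution of order $M$ equals $cy^{-\kappa}$ plus a function of order $M-2$.}
\end{equation}
By iteration, every regular solution has order $-\re\kappa$.

\begin{lemma}\label{L4}
The regular solutions of \eqref{E} form a line. It is spanned by a solution $f^+$, analytic in $\kappa$,
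such that on $[0,X]$
\begin{equation}\label{fplus}
f^+=\frac{\chi}{\Gamma(\kappa)}\big(j_++O(b^\infty)\big)+\epsilon\,(1+\Sigma).
\end{equation}
Here $|\Sigma|\le Cb(1+\xi)$ and $|\Sigma'|+|\Sigma''|\le Cb$, and the constants $\chi$, $\epsilon$
satisfy
\begin{equation}\label{eps}
\chi=1+o(1),\qquad
\epsilon=(1+o(1))\,12^{1/4}\pi^{-1/2}e^{i\pi\kappa}b^{\kappa-1/2}e^{-2/(3b)} .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi_\kappa$ solves \eqref{Ey} on $y\ge0$ up to a residual $r$ of size $\eta$ and order
$-\re\kappa-3$. Adding $y^{-\kappa}\int_y^\infty s^{\kappa-1}r\,ds$, cut off near $y=0$, lowers the order
of the residual by three. We repeat this until the order is $-J<-M_0-1$. We then remove the residual by
the iteration based on \eqref{T}, which contracts because $\eta$ is small.

The resulting solution $f$ is analytic in $\kappa$ and has data $\boldsymbol\Psi_\kappa+O(\eta)$ at $y=0$.
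By uniqueness in the contraction, it does not depend on $J$. Since $J$ is arbitrary, $f$ is regular, with
bounds that are locally uniform in $\kappa$. By \eqref{order}, any regular solution differs from a
multiple of $f$ by a rapidly decaying solution. The latter vanishes by the same contraction.

By \eqref{prop}, we can write $f=f_R/\Gamma(\kappa)+f_S$, where $f_R$ and $f_S$ solve \eqref{E} and
\[
|\mathbf f_R-\mathbf R_\kappa|\le e^{-3X/2}E,\qquad |\mathbf f_S-\mathbf S_\kappa|\le e^{-3X/2}
\qquad\text{at }\xi=X .
\]
Let $c_R=12^{-1/4}\sqrt\pi\,b^{1/2-\kappa/3}e^{2/(3b)}$ and $f^+=f/c_R$. By \eqref{RS} and
$\gamma=1+O(b)$, both $\mathbf f_R/c_R$ and $\mathbf j_+$ equal $12^{1/4}e^{-X}((1,-1,1)+o(1))$ at $X$.
Then \eqref{dich} gives $f_R/c_R=\chi j_++O(e^{-7X/8})$ on $[0,X]$.

Next let $c_S=S_\kappa|_{\xi=0}=(1+o(1))e^{i\pi\kappa}b^{2\kappa/3}$. On $[0,X]$ we have
$|S_\kappa'|+|S_\kappa''|\le Cb|c_S|$ and $\cA_\zeta(f_S-S_\kappa)=-qS_\kappa'$. On this interval the
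leftward propagator is bounded by $Ce^{\xi'-\xi}$, and $q\le Ce^{-2\xi}$. Hence
\[
|\mathbf f_S-\mathbf S_\kappa|\le Ce^{-X/2}+Cb|c_S|\le Cb|c_S| .
\]
Setting $1+\Sigma=f_S/c_S$ and $\epsilon=c_S/c_R$ completes the proof.
\end{proof}

\subsubsection{Estimates that are uniform in $\kappa$}

\begin{lemma}\label{L5}
Fix an integer $K\ge1$, let $k=K+2$, and let $\re\kappa\ge-K$. Uniformly in $\kappa$:

(a) $\mathbf A(0)=c(\mathbf j_-(0)+O(b^\infty))$.

(b) If $|\kappa|\ge k+1$, every regular solution of \eqref{E} satisfies
$\mathbf f(0)=c(\mathbf j_+(0)+O(b^\infty))$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{L2}, starting with (b). The function $z=f^{(k)}$ has order $-2$
and solves
\[
\cA_{\zeta+kb}\,z=r:=-\sum_{i=1}^k\binom ki q^{(i)}f^{(k+1-i)} .
\]
For $j<k$ and $\xi\ge X$, Taylor's formula gives
$|f^{(j)}(\xi)|\le C\xi^{k-j}(\rho^k|\mathbf f(X)|+\|z\|)$, with norms in $L^2(X,\infty)$. By
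Lemma~\ref{L3},
\[
\|r\|\le Ce^{-X}\big(\rho^k|\mathbf f(X)|+\|z\|\big).
\]
Apply \eqref{kato} to $z$ on $[X,\infty)$ with $\phi=(1+e^{-(\xi-2X)/2})^{-1}$, which satisfies
$\phi'''\le\phi'/4$. The coefficient of $|z|^2$ is at least
\[
(3b-q')\phi+\big(\tfrac34-b\xi-q\big)\phi'\ge2b\phi ,
\]
because $b\xi\phi'=O(b^\infty)\phi$ for $\xi\ge1/(2b)$. Since $\phi\ge\phi(X)\asymp e^{-X/2}$, the term
$\|z\|$ in the bound for $r$ can be absorbed. With $I=[2X,2X+1]$ we obtain
\begin{equation}\label{loc}
\|f^{(k+1)}\|_{L^2(I)}\le Ce^{-X/4}\rho^{k+1}|\mathbf f(X)| .
\end{equation}

To return to $f$, let $n_j=\sum_{i=j}^{j+2}\rho^{-i}|f^{(i)}|$. On $I$,
\[
f^{(j+3)}+Uf^{(j+1)}+(\zeta+jb)f^{(j)}=O(e^{-X}\rho^jn_0).
\]
For $j\le k$ we have $|\zeta+jb|\ge b\rho^3/C$, so $n_j\le Cb^{-1}(n_{j+1}+e^{-X}n_0)$. Therefore
$n_0\le Cb^{-k-1}n_{k+1}$. The case $j=k+1$ then gives $\rho^{-k-4}|f^{(k+4)}|\le Cn_{k+1}$. We apply
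the interpolation inequality
\[
\rho^{-1}\|u'\|+\rho^{-2}\|u''\|\le\delta\rho^{-3}\|u'''\|+C_\delta\|u\|\qquad\text{in }L^2(I)
\]
to $u=f^{(k+1)}$ with small $\delta$. It yields $\|n_{k+1}\|\le C\rho^{-k-1}\|f^{(k+1)}\|$. By
\eqref{loc}, $\min_I|\mathbf f|\le Cb^{-k-1}e^{-X/4}|\mathbf f(X)|$, as required.

For (a), the function $f(\xi)=A(-\xi)$ solves \eqref{E} with $U(-\xi)$ in place of $U(\xi)$. With
$\phi=e^{\xi/2}$, the coefficient of $|f|^2$ in \eqref{kato} is at least $\phi/4$ on $[X,\infty)$. Hence
$\|f\|_{H^1(I)}\le Ce^{-X/4}\rho|\mathbf f(X)|$. If $|\zeta|\le1$, we interpolate with $u=f$. If
$|\zeta|\ge1$, the equation gives $n_0\le Cn_1$, and we interpolate with $u=f'$. In both cases
$\min_I|\mathbf f|\le Ce^{-X/4}|\mathbf f(X)|$.
\end{proof}

\subsection{Spectrum of the self-similar solutions: $G<0$}\label{spec}

\subsubsection{Counting the eigenvalues}

For bounded $\kappa$, Lemma~\ref{L5}(a) allows us to normalize $A(0)=j_-(0)$. We define the Evans
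function
\begin{equation}\label{evans}
\cD(\kappa)=\{A,f^+\}=\frac{1+o(1)}{\Gamma(\kappa)}\,D_b(b\kappa)+O(b^\infty),
\end{equation}
where the second equality follows from \eqref{fplus} at $\xi=0$. The function $\cD$ is analytic. By
\eqref{temp}, its nonzero roots are exactly the eigenvalues with $\kappa\ne0$.

To locate the three small zeros of $D_b$, we show that
\begin{equation}\label{three}
D_b(b\alpha)=O(b^\infty),\qquad D_b(b\beta)=O(b^\infty),\qquad D_b(-b\beta)=O(b^4).
\end{equation}
The first two relations follow from \eqref{sym} and \eqref{evans}. For the third, let $\zeta=-b\beta$,
so that $j_-$ and $W$ solve the same equation on $[-3X,3X]$. Fix $\xi_0>0$ such that $q\le1/4$ for
$\xi\le-\xi_0$. Set $r=W-cj_-$, with $c$ chosen so that $r'(-\xi_0)=0$. Then $c\to1$.

By \eqref{koch}, $r(-X)=O(b^3)$ and $r'(-X)=O(b^4)$. On $[-X,-\xi_0]$, the maximum principle for
$(r')''+Ur'=-b\beta r$ and integration give
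\[
\sup|r'|\le Cb^4+Cb\sup|r|,\qquad \sup|r|\le Cb^3+X\sup|r'| .
\]
Thus $r=O(b^3)$ and $r',r'''=O(b^4)$, and hence also $r''=O(b^4)$. Evaluating at $-\xi_0$ gives
$\{r,j_+\}=O(b^4)$. Evaluating at $X$ gives $\{W,j_+\}=O(b^\infty)$. Both brackets are constant, so
\eqref{three} follows.

Let $\Pi=(\zeta-b\alpha)(\zeta-b\beta)$. Newton interpolation at the three points in \eqref{three}
gives, in a fixed small disc $|\zeta|\le\delta$,
\begin{equation}\label{newton}
D_b(\zeta)=(\zeta+b\beta)\,\Pi\,\big(\zeta^{-3}D_0(\zeta)+o(1)\big)+O\big(b^4(1+|\kappa|^2)\big).
\end{equation}
Here the third divided difference converges by Cauchy's formula and \eqref{conv}. Together with
Lemma~\ref{L1} and \eqref{evans}, this proves that, locally uniformly in $\kappa$,
\begin{equation}\label{limit}
b^{-3}\cD(\kappa)\longrightarrow
\frac{m^2}{32}\,\frac{(\kappa-\frac12)(\kappa-\frac52)(\kappa+\frac52)}{\Gamma(\kappa)} .
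\end{equation}

Now take $K=N+2$. By Lemma~\ref{L5} and \eqref{temp}, an eigenvalue with $\re\kappa\ge-K$ and
$|\kappa|\ge K+3$ satisfies $D_b(\zeta)=O(b^\infty)\rho^3$. For $|\zeta|\le\delta$ this contradicts
\eqref{newton}. For $|\zeta|\ge\delta$ it contradicts \eqref{conv} and Lemma~\ref{L1}, since
$\re\zeta\ge-Kb\to0$. So only bounded $\kappa$ can occur.

The half-plane of the theorem is $\re\kappa\ge\alpha-N-2$. For $N\ge2$ its boundary stays away from the
zeros of the limit in \eqref{limit}. By Hurwitz's theorem, $\cD$ has one simple zero near each of
\[
\tfrac52,\quad\tfrac12,\quad-\tfrac52,\quad0,\quad-1,\ \dots,\ -N-1,
\]
and no others in this half-plane. They are real, because the set of eigenvalues is invariant under
conjugation.

The zero near $0$ is exactly $\kappa=0$, where $f^+$ is constant. It is not an eigenvalue of
\eqref{evp}. To see this, rescale so that $f^+=1$ at $\zeta=0$, and let
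$\dot f=\partial_\zeta f^+|_{\zeta=0}$. Then $\dot f$ is regular and $\cA_0\dot f=-1$. A primitive $f$ of
an eigenfunction $v$ would satisfy $\cA_0f=\mathrm{const}$, so Lemma~\ref{L4} would give $v=c\dot f'$
with $c\neq0$. But then the constant $\partial_\zeta\cD|_{\zeta=0}=A'\dot f''-A''\dot f'+A$ would vanish
as $\xi\to-\infty$, contradicting simplicity. This leaves exactly $N+4$ eigenvalues.

\subsubsection{The corrections from the energy balance}

Let $\kappa$ be the root near $-5/2$ or near $-n-1$. By \eqref{fplus}, its eigenfunction can be written
on $[0,X]$ as
\begin{equation}\label{ts}
f=\theta\big(j_++O(b^\infty)\big)+s(1+\Sigma),\qquad
\frac\theta s=\frac{\chi}{\Gamma(\kappa)\epsilon},\qquad |\theta|+\frac{|s|}b=1 .
\end{equation}
Let $\ell=12\log(1/b)$. Identity \eqref{green} with $g=W$ is the linearized energy balance
\begin{equation}\label{bal}
(\zeta+b\beta)\int_{-\ell}^XWf'=-\{W,f\}(-\ell)+O(b^\infty).
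\end{equation}
We evaluate its two sides.

\emph{The left tail of the profile.} Integrate $(W+(b\xi-1)w)'=b(1-\alpha)w$ over $[-\ell,X]$. This
gives $w(-\ell)\sim mb/2$. By \eqref{koch}, the equation $\cA_{b\alpha}w=0$ and its derivative give
$w'\sim b\alpha w$ and $w''\sim b(1+\alpha)w'$ at $-\ell$. Thus
\begin{equation}\label{tail}
w\sim\tfrac12mb,\qquad W\sim\tfrac38mb^3,\qquad w',w''=O(b^2),\qquad W',W''=O(b^4)
\qquad\text{at }\xi=-\ell .
\end{equation}

\emph{Subtracting the symmetry modes.} By Lemma~\ref{L4}, there are multiples $w_1$, $W_1$ of $w$, $W$
that equal $j_+(\cdot;b\alpha)$, $j_+(\cdot;b\beta)$ on $[0,X]$, up to $O(b^\infty)$. The factors tend
to $1$. Put
\[
d=\frac{W_1-w_1}{2b},\qquad h=f-\theta\big(w_1+(\zeta-b\alpha)d\big)-s .
\]
These functions are tempered, and
\begin{equation}\label{dh}
\cA_{b\beta}d=-w_1,\qquad \cA_\zeta h=-\theta\Pi d-s\zeta .
\end{equation}
On $[0,X]$ and up to $O(b^\infty)$, $d$ is the divided difference $j_+[b\alpha,b\beta]$, and
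$h=\theta\Pi\,j_+[b\alpha,b\beta,\zeta]+s\Sigma$. Hence $d\to f_1$ locally uniformly,
$\mathbf h(0)=O(b^2)$, and $h'=O(b^2)$ on $[0,X]$.

On the left we use \eqref{kato} with $\phi=e^{\xi/12}$. For $\zeta=O(b)$, the zeroth-order coefficient
exceeds $\phi/24$ to the left of a fixed point. Together with local ODE estimates, this gives for
tempered $g$
\[
\|e^{\xi/24}g\|_{L^2(\mathbb R_-)}+\sup_{[-X,0]}e^{\xi/24}|\mathbf g|
\le C\big(|\mathbf g(0)|+\|e^{\xi/24}\cA_\zeta g\|_{L^2(\mathbb R_-)}\big).
\]
Applying this to $d$ and then to $h$, we find $|\mathbf h|\le Cb^2e^{|\xi|/24}$ on $[-X,0]$. In
particular $\mathbf h(-\ell)=O(b^{3/2})$. By \eqref{tail},
\begin{equation}\label{flux}
\{W,f\}(-\ell)=\tfrac38mb^3\zeta\,\big[\tfrac14m\theta(b\beta-\zeta)+s+o(b)\big].
\end{equation}

\emph{The integral.} Since $Ww'=(\frac12w'^2+\frac1{p+1}w^{p+1})'$ and $WW'=\frac12(W^2)'$, the symmetry
modes contribute $O(b^4)$ to $\int Wf'$. Pass to a subsequence along which $b^{-2}\theta\Pi\to c_1$,
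$b^{-2}s\zeta\to c_2$, and $b^{-2}h'\to\psi$ locally uniformly. Then $|\psi|\le Ce^{|\xi|/24}$, and
$\cH\psi=c_1f_1+c_2$ by \eqref{dh}. Dominated convergence, $\cH f_1'=Q$ and \eqref{const} give
\[
b^{-2}\int_{-\ell}^XWh'\longrightarrow\int Q\psi=\int f_1'\,\cH\psi=-\frac{m^2}{32}c_1+\frac m4c_2 .
\]
Every sequence $b\to0$ has such a subsequence. Hence \eqref{bal} and \eqref{flux} yield
\begin{equation}\label{master}
(\zeta+b\beta)\Big[\frac{m^2}{32}\theta\Pi-\frac m4s\zeta+o(b^2)\Big]
=\frac38mb^3\zeta\Big[\frac m4\theta(b\beta-\zeta)+s+o(b)\Big].
\end{equation}

\emph{The root near $-5/2$.} Here $s=O(b^\infty)$ by \eqref{ts}, and $\Pi\sim15b^2$. So \eqref{master}
gives
\[
\tfrac{15}{32}m^2b^2(\zeta+b\beta)\sim-\tfrac{75}{64}m^2b^5 .
\]
Thus $\lambda+(1+2\alpha)b=\zeta+b\beta\sim-\frac52b^3$, which is \eqref{lstar}.

\emph{The root $\kappa=-n-1+\delta_n$.} Here $|\zeta+b\beta|\asymp b$, so the bracket on the left of
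\eqref{master} is $o(b^2)$. With the normalization in \eqref{ts}, this forces
\[
\frac\theta s\sim\frac{8\zeta}{m\Pi}\sim-\frac{32(n+1)}{mb\,(2n+3)(2n+7)} .
\]
On the other hand, $1/\Gamma(\kappa)\sim(-1)^{n+1}(n+1)!\,\delta_n$. By \eqref{ts} and \eqref{eps},
$\delta_n$ is exponentially small, so $b^{\delta_n}\to1$ and
\[
\delta_n\sim-\frac{32\cdot12^{1/4}}{\sqrt\pi\,m\,n!\,(2n+3)(2n+7)}\,b^{-n-5/2}e^{-2/(3b)} .
\]
Finally, $\lambda=-(n+\alpha)b+b\delta_n$ and $12^{1/4}/(\sqrt\pi\,m)=4/\Gamma(1/4)^2$. This gives
\eqref{ladder} and completes the proof of Theorem~\ref{main}. \qed

\subsection{The normal form}\label{nf}

We now let $b\ge0$ depend on $\tau$ and argue formally. Put $\sigma=\frac12-\alpha$, and let $O_n$ denote
terms of total degree at least $n$ in $(b,\sigma)$. We seek a solution of \eqref{ren} through degree
three in the form
\[
w=Q_p+bP+O_2,\qquad b_\tau=F(b,p)=O_2,
\]
with $w=Q_p$ and $F=0$ at $b=0$. As in \cite{MMR,CM}, the coefficients decay exponentially on the right.
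On the left they equal polynomials, up to exponentially small terms. For $G<0$, this is the condition
that \cite{Chapman} obtains at first order from the turning point.

At degree one, $(\cH P)'=\Lambda Q$. At degree $n=2,3$ the equation is $(\cH w_n)'=F_nP+{}$known terms.
It is solvable in this class exactly when its right side is orthogonal to $Q$. Since
$\int PQ=m^2/16$ \cite{MMR}, this determines $F_n$. We evaluate $F$ from the conservation laws, which
avoids computing $w_2$ and $w_3$.

\subsubsection{Balance laws}

For a function $g$ in this class, $\int_{-R}^\infty g$ is a polynomial in $R$ up to exponentially small
terms. Let $\fp\int g$ be its constant term, and set
\[
I=\fp\int w,\qquad M=\fp\int w^2,\qquad
\cE=\fp\int\Big(\frac{w'^2}2-\frac{w^{p+1}}{p+1}\Big),\qquad \cS=\cE+\frac M2 .
\]
Note that $\fp\int g'$ is minus the value at $0$ of the polynomial part of $g$. The polynomial part of
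$w$ is $a+O_2\,\xi+O_3\,\xi^2$, with $a=O_1$. Multiplying \eqref{ren} by $1$, $w$ and $-(w''+w^p)$ and
integrating therefore gives
\begin{align}
I_\tau+a-(1-\alpha)bI&=O_3,\label{mass}\\
\tfrac12M_\tau+\tfrac12a^2-\sigma bM&=O_4,\label{mom}\\
\cE_\tau+(1+2\alpha)b\,\cE&=O_4.\label{en}
\end{align}
The wave $Q_p$ is a critical point of $\cS$, with critical value $\cS_p=\int Q_p^2/(1+2\alpha)$. Hence
\[
\cS=\cS_p+\tfrac12Jb^2+O_3,\qquad J=\fp\int P\,\cH P .
\]
The sum of \eqref{mom} and \eqref{en} is $\cS_\tau+\frac12a^2+2b(\cE-\sigma\cS)=O_4$. Dividing by $2b$,
we find
\begin{equation}\label{Eexp}
\cE=\sigma\cS_p-\frac{a^2}{4b}-\frac12JF+O_3 .
\end{equation}
We show below that
\begin{equation}\label{ints}
\fp\int P=-\frac34m,\qquad J=-\frac3{32}(4+\pi)m^2 .
\end{equation}
With $m_p=\int Q_p$, Eq.~\eqref{mass} then gives $a=(1-\alpha)m_p(b-\frac34b^2+\frac32F)+O_3$. So
\eqref{Eexp} becomes
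\[
\cE=\tfrac14(1-\alpha)^2m_p^2\,\big[\hat b-b+\tfrac32b^2+\tfrac{3\pi}4F\big]+O_3,
\]
where $\hat b=4\sigma\cS_p/((1-\alpha)m_p)^2$ is the quantity in \eqref{Gc}.

Let $b_c=\hat b+\frac32\hat b^2$. At lowest order, \eqref{en} gives $F=2b(b_c-b)+O_3$. The bracket
therefore factors as
\[
(b_c-b)\big[1-\tfrac32b_c+\tfrac32(\pi-1)b\big]+O_3 .
\]
Using \eqref{en} once more,
\[
F=-(1+2\alpha)\,b\,\frac{\cE}{\partial_b\cE}+O_4
=\frac{p+3}{p-1}\,b(b_c-b)+3(\pi-1)\,b(b_c-b)^2+O_4 .
\]
This is \eqref{NF}. Adding a multiple of $Q'$ to $P$ leaves \eqref{ints} unchanged, so the result does
not depend on the pinning condition.

\subsubsection{Evaluation of the coefficients}

Let $\Omega=\int_0^\xi Q$, $\Xi=\Omega-\xi Q$ and $g=\xi Q-\frac12\Omega$. Then $\cH P=g+m/4$. Thus
$P=P_o+\frac m4P_e$, where $P_o$ is odd, $P_e$ is even, $\cH P_o=g$ and $\cH P_e=1$. At $+\infty$ we have
$P_e\to1$ and $P_o\to-m/4$. Multiplying these equations by $Q'$ and integrating gives
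\[
Q'^2(P_e/Q')'=-Q,\qquad Q'^2(P_o/Q')'=\tfrac12Q\,\Xi .
\]
In particular $P_e(0)=-\frac12$. Since $Q/Q'=-\coth2\xi$, it follows that
\[
P_e-1=-\big[(P_e+\tfrac12)\coth2\xi\big]',\qquad
gP_o=\tfrac12\big[\Xi P_o\coth2\xi\big]'+\tfrac14\Xi^2\coth^22\xi .
\]
The first identity gives $\int_{\mathbb R}(P_e-1)=-3$, and hence the first formula in \eqref{ints}.

In the second identity, use $\coth^22\xi=1-\frac12(\coth2\xi)'$ and $\Xi'\coth2\xi=\xi Q$, and integrate
by parts. The constant term of $\int_0^RgP_o$ is then
\[
-\frac{m^2}{16}+\frac14\Big(\frac32Z-\frac{m^2}8\Big),\qquad
Z=\int_0^\infty\Big(\Omega^2-\frac{m^2}4\Big)d\xi .
\]
Doubling this and adding the even contribution $-\frac3{16}m^2$ gives $J=-\frac38m^2+\frac34Z$.

It remains to show that $Z=-\pi m^2/8$. Put $\varpi=3^{-1/4}m$ and $u=3^{-1/4}\int_\xi^\infty Q$. Since
$Q'^2=Q^2(1-Q^4/3)$, we have $Q=3^{1/4}\slem u$, where $\slem$ is the lemniscate sine. Thus
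\[
Z=-\frac{\sqrt3}2Y,\qquad Y=\int_0^\varpi\frac{u(\varpi-u)}{\slem u}\,du .
\]
Recall that $\slem(iu)=i\slem u$ and $\slem(u+\varpi)=-\slem u$, and that the zeros of $\slem$ form the
lattice $\varpi\mathbb Z[i]$. With $u_0=(1+i)\varpi/2$, the form $(u-u_0)^2\,du/\slem u$ is therefore
invariant under the quarter turn $u\mapsto iu+\varpi$ about $u_0$.

Integrate this form around the square with vertices $0$, $\varpi$, $2u_0$, $i\varpi$, indented at the
corners. Each side contributes $-Y$, and each corner contributes
$-\frac{i\pi}2u_0^2=\frac\pi4\varpi^2$. By Cauchy's theorem $Y=\pi\varpi^2/4$, which proves \eqref{ints}.

\subsubsection{Comparison with published numerics}

The quadratic part of \eqref{NF} is $G_\tau=2G^2+8\pi^2\Gamma(1/4)^{-4}(p-5)G$. This agrees with the
normal form of \cite{Chapman}. Linearizing \eqref{NF} at $G_c$ gives the rate $\frac{p+3}{p-1}G_c$, in
agreement with \eqref{lstar}. Linearizing at $G=0$ gives the unstable eigenvalue of the TW,
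$\frac{p+3}{p-1}b_c+3(\pi-1)b_c^2$. The table compares the values of these formulas with numbers reported
in \cite{Chapman}. No new simulations were performed.

\begin{center}
\begin{tabular}{lccc}
\hline
 & quadratic form & Eqs.~\eqref{NF}--\eqref{Gc} & computed in \cite{Chapman}\\
\hline
TW eigenvalue, $p=5.2$ & $0.0914$ & $0.0967$ & $0.0983$\\
$|G_c|$, $p=5.5$ & $0.114$ & $0.100$ & $0.0922$\\
\hline
\end{tabular}
\end{center}

\section{Conclusions and Future Challenges}\label{concl}

We have determined the point spectrum of the self-similar gKdV profile near $p=5$, to any fixed depth in
units of $|G|$. The triple zero of the critical TW splits into $-3G$, $-G$ and $\lambda_*$. The remaining
eigenvalues form a ladder generated by the outer region, and their exponentially small shifts measure
the coupling of that region to the core. Two rungs, $\lambda_0$ and $\lambda_1$, decay more slowly than
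$\lambda_*$. A scalar normal form, which sees only $\lambda_*$, therefore does not capture the slowest
linear relaxation rate. We have also obtained that normal form explicitly through cubic order.

Several questions remain. Theorem~\ref{main} is perturbative and gives no explicit value of $p_N$, so it
does not cover integer powers such as $p=6$. It concerns eigenvalues on the whole line. It does not
address the essential spectrum in a particular function space, or the boundary-dependent branches of the
truncated problem in \cite{Chapman}. It would be interesting to follow the ladder to $n$ of order
$1/|G|$, where it should meet the branch point $-2/(3\sqrt3)$ of $\gamma$. Another natural step is to
justify \eqref{NF} for the nonlinear flow.

\begin{thebibliography}{99}
\bibitem{Amodio} P.~Amodio, C.J.~Budd, O.~Koch, V.~Rottsch\"afer, G.~Settanni, E.~Weinm\"uller, Near
critical, self-similar, blow-up solutions of the generalised Korteweg--de Vries equation: asymptotics
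and computations, Physica D 401 (2020) 132179.
\bibitem{BDKM} J.L.~Bona, V.A.~Dougalis, O.A.~Karakashian, W.R.~McKinney, Conservative, high-order
numerical schemes for the generalized Korteweg--de Vries equation, Phil. Trans. R. Soc. A 351 (1995).
\bibitem{Chapman} S.J.~Chapman, M.~Kavousanakis, E.G.~Charalampidis, I.G.~Kevrekidis, P.G.~Kevrekidis,
Self-similar blow-up solutions in the generalized Korteweg--de Vries equation: Spectral analysis, normal
form and asymptotics, arXiv:2310.13770.
\bibitem{CM} V.~Combet, Y.~Martel, Sharp asymptotics for the minimal mass blow up solution of the
critical gKdV equation, Bull. Sci. Math. 141 (2017); arXiv:1602.03519.
\bibitem{Coppel} W.A.~Coppel, Dichotomies in Stability Theory, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{DM} D.B.~Dix, W.R.~McKinney, Numerical computations of self-similar blow-up solutions of the
generalized Korteweg--de Vries equation, Differential Integral Equations 11 (1998).
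\bibitem{Eastham} M.S.P.~Eastham, The Asymptotic Solution of Linear Differential Systems, Oxford
University Press, 1989.
\bibitem{Kato} T.~Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, Adv.
Math. Suppl. Stud. 8 (1983).
\bibitem{Koch} H.~Koch, Self-similar solutions to super-critical gKdV, Nonlinearity 28 (2015);
arXiv:1404.4591.
\bibitem{Lan} Y.~Lan, Stable self-similar blow-up dynamics for slightly $L^2$-supercritical generalized
KdV equations, Comm. Math. Phys. 345 (2016); arXiv:1503.02712.
\bibitem{Li} Z.~Li, Mode stability for self-similar blowup of slightly supercritical NLS: I. low-energy
spectrum, arXiv:2507.11248.
\bibitem{Martel} Y.~Martel, Linear problems related to asymptotic stability of solitons of the
generalized KdV equations, SIAM J. Math. Anal. 38 (2006).
\bibitem{MMR} Y.~Martel, F.~Merle, P.~Rapha\"el, Blow up for the critical generalized Korteweg--de Vries
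equation. I: Dynamics near the soliton, Acta Math. 212 (2014).
\bibitem{PW92} R.L.~Pego, M.I.~Weinstein, Eigenvalues, and instabilities of solitary waves, Phil. Trans.
R. Soc. A 340 (1992).
\bibitem{PW94} R.L.~Pego, M.I.~Weinstein, Asymptotic stability of solitary waves, Comm. Math. Phys. 164
(1994).
\bibitem{Perelman} G.~Perelman, On the formation of singularities in solutions of the critical nonlinear
Schr\"odinger equation, Ann. Henri Poincar\'e 2 (2001).
\bibitem{Weinstein} M.I.~Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger
equations, SIAM J. Math. Anal. 16 (1985).
\end{thebibliography}

\end{document}
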